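\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BP}{\mathbb P}
\newcommand{\BE}{\mathbb E}
\newcommand{\CC}{\mathcal C}
\newcommand{\CV}{\mathcal V}
\newcommand{\CE}{\mathcal E}
\newcommand{\dist}{{\rm dist}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}

\title{The time constant of the vacant set of Poisson cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study shortest paths in the vacant set of the Poisson cylinder model in $\R^d$, $d\ge3$. We show that the time constant exists when the intensity $u$ is small, and that it equals $1+\kappa u^2+o(u^2)$ as $u\to0$. This answers a question of Alves and Teixeira. The constant $\kappa\in(0,\infty)$ is the least kinetic energy per unit time of a particle which dodges a Poisson process of instantaneous obstacles. The result holds for thickened $k$-flats whenever $0\le k\le d-2$, and so it also covers the Boolean model of balls in every dimension $d\ge2$.
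\end{abstract}

\section{Introduction}

The subject of this paper is the length of a shortest path through a dilute random field of obstacles. We begin with a loose description of the model and leave the details to Section~\ref{s.not}.

Fix $d\ge2$ and $0\le k\le d-2$, and let $\omega$ be a stationary isotropic Poisson process of $k$-flats in $\R^d$ with intensity $u$. The closed $1$-neighbourhood of each flat is an obstacle. We write $\CC$ for the union of the obstacles and $\CV=\R^d\setminus\CC$ for the \emph{vacant set}. For $k=0$ this is the Boolean model of unit balls. For $k=1$ it is the Poisson cylinder model of Tykesson and Windisch \cite{TW}, who proved that $\CV$ percolates for small $u$ when $d\ge4$. The case $d=3$ was settled in \cite{HST}. Later, Alves and Teixeira \cite{AT} proved a decoupling inequality and used it to establish transience of the vacant set for small $u$. In their list of open problems on this regime, they asked for quantitative bounds on the time constant of first passage percolation on $\CV$ (\cite{AT}, Section 1, problem (c)).

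Here we determine the exact asymptotics. Let $D(x,y)$ be the infimum of the lengths of the paths in $\CV$ from $x$ to $y$, with $\inf\emptyset=\infty$. Our first result provides the time constant.

\begin{thm}\label{t.exist}
There are $u_0>0$ and $C<\infty$ such that the following holds for $u\le u_0$. Almost surely, $\CV$ has exactly one component $\CV_\infty$ of lower density greater than $1/2$, and $\BP[0\in\CV_\infty]\ge1-Cu$. Moreover, there is $\tau(u)\in[1,\infty)$ such that for every $\varepsilon>0$,
\[
\lim_{|x|\to\infty}\BP\Big[0,x\in\CV_\infty,\ \big|D(0,x)-\tau(u)|x|\big|>\varepsilon|x|\Big]=0.
\]
\end{thm}

One can also allow paths to cross obstacles at a price. For $\lambda\in(0,\infty)$, the \emph{cost} of a path is its length plus $\lambda$ times the length that it spends in $\CC$. Let $D_\lambda$ be the resulting metric. By the subadditive ergodic theorem, $D_\lambda(0,x)/|x|$ converges along any ray to a constant $\tau_\lambda(u)$. The following is the main theorem of the paper.

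\begin{thm}\label{t.main}
There is $\kappa=\kappa(d,k)\in(0,\infty)$ such that, as $u\to0$,
\[
\tau(u)=1+\kappa u^2+o(u^2),\qquad\tau_\lambda(u)=1+\kappa u^2+o(u^2)\quad\text{for every }\lambda\in(0,\infty).
\]
\end{thm}

\noindent{\bf Remarks:}
The constant $\kappa$ is characterized by the variational formula \eqref{e.kappa}. We do not have a closed expression for it.

The exponent has a simple explanation. A straight path meets obstacles at intervals of order $1/u$. Moving sideways by a bounded amount over such an interval adds a length of order $u$, which is a relative increase of order $u^2$.

We make no claim that $\CV_\infty$ is the only unbounded component. The lower bound does not depend on this, since Theorem~\ref{t.lower} below applies to all paths.

The volume fraction of $\CC$ is asymptotically proportional to $u$. Ratios such as $\tau$ are called geodesic tortuosities in the study of porous media (see \cite{N}). In that language, the excess tortuosity of a dilute medium of balls or fibres is quadratic in the solid fraction. To our knowledge this was not known even for balls.

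\bigskip

It is instructive to compare with other models. For Bernoulli percolation on $\Z^2$, Basdevant, Enriquez and Gerin \cite{BEG} showed that the time constant along an axis is $1+(1-p)/2+o(1-p)$. The correction is linear there, because a lattice path cannot turn by a small angle. The continuum model in which the balls are fast instead of slow is treated at low density in \cite{BGT}. Inside the occupied set $\CC$ of the cylinder model, the time constant equals $1$ at every intensity \cite{HLP}.

Our proof stretches the direction of travel so that it becomes a time axis. In the limit $u\to0$, each obstacle is present for a single instant and excess length turns into kinetic energy. This directed model is a ground state relative of the Brownian polymer among Poissonian disasters \cite{FJ}, and we analyse it through shear invariance, as is done for the Burgers equation in \cite{BCK}. Two difficulties remain. First, rare clusters of obstacles force detours, whose total cost must be shown to be $o(u^2)$ per unit length. We control these by a multiscale construction. It handles flats that pass through several distant boxes by conditioning on them, an idea due to \cite{HST}. Second, the lower bound needs independence along every possible route, which we get by discarding the flats shared by two pieces of the route. Both steps use the measure of the flats meeting two balls, for which we follow the projection method of Broman and Tykesson \cite{BT}.

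Section~\ref{s.not} defines the two models and couples them. Section~\ref{s.prelim} contains the measure estimates and the multiscale construction, and Theorem~\ref{t.exist} is deduced in Section~\ref{s.exist}. The directed model is studied in Section~\ref{s.dir}. Sections~\ref{s.lower} and~\ref{s.upper} give the lower and upper bounds of Theorem~\ref{t.main}.

\section{Notation and definitions}\label{s.not}

Throughout, $m:=d-k\ge2$. We write $B(A,r)$ for the closed $r$-neighbourhood of a point or set $A$, and $\lfloor x\rfloor$ for the coordinatewise integer part of $x$. Paths are rectifiable, and $|\gamma|$ is the length of $\gamma$. We identify $\R^d$ with $\R\times E$, where $E=\R^{d-1}$, and let $\pi$ be the projection onto $E$. The constants $c,C$ depend only on $d$ and $k$ unless we say otherwise. Probability spaces are complete, so that events defined by the existence of a path are measurable.

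We use Kingman's theorem \cite{K} in the following form. If $X_{i,j}\ge0$ is subadditive, stationary under an ergodic shift and has $\BE X_{0,1}<\infty$, then $X_{0,n}/n$ converges a.s.\ and in $L^1$ to a constant.

\subsection{The Poisson process of flats}

Let $\nu$ be the invariant probability measure on the $k$-dimensional linear subspaces $W$ of $\R^d$. The invariant measure on $k$-flats is (see \cite{SW}, Chapter 13)
\begin{equation}\label{e.mu}
\mu_{d,k}(\cdot)=\int\int_{W^\perp}{\bf1}\{W+y\in\cdot\}\,dy\,\nu(dW).
\end{equation}
The process $\omega$ is Poisson with intensity measure $u\mu_{d,k}$, and $\CC=\bigcup_{F\in\omega}B(F,1)$.

\subsection{The directed model}

Let $s(W)$ be the length of the projection of $e_1$ onto $W^\perp$. It is positive for $\nu$-a.e.\ $W$. In that case each flat parallel to $W$ can be written uniquely as $W+y+te_1$, with $t\in\R$ and $y\in E$ orthogonal to $\pi W$. In these coordinates, Lebesgue measure on $W^\perp$ is $s(W)\,dt\,dy$. We can therefore construct all intensities from a single Poisson process $\xi$ of triples $(t,y,W)$ with intensity $s(W)\,dt\,dy\,\nu(dW)$, by setting
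\begin{equation}\label{e.coupling}
\omega=\{W+y+(t/u)e_1:(t,y,W)\in\xi\}.
\end{equation}

With each triple we associate the \emph{atom} $(t,G)$, where $G=y+\pi W$ is a $k$-flat in $E$. By invariance under rotations of $E$, the atoms form a Poisson process with intensity $\beta\,dt\,\mu_{d-1,k}(dG)$, where $\beta=\int s\,d\nu>0$. Its law is invariant under translations, under time reversal, and under the shears $(t,G)\mapsto(t,G-vt)$, $v\in E$.

We record how a flat $F=W+y+(t/u)e_1$ is located relative to its atom. If $p\in\R^d$ satisfies $|\pi p|\le r$ and $\dist(p,F)\le\sigma$, then
\begin{equation}\label{e.local}
\dist(\pi p,G)\le\sigma\qquad\text{and}\qquad|p_1-t/u|\le\sigma+(r+\sigma)/s(W).
\end{equation}
Indeed, let $w+y+(t/u)e_1$ be the point of $F$ nearest to $p$. Then $|\pi w|\le|y+\pi w|\le r+\sigma$, while $|\pi w|\ge s(W)|w|$ for all $w\in W$.

The \emph{energy} of an absolutely continuous function $g:[a,b]\to E$ is $\CE(g)=\frac12\int_a^b|g'|^2$. By Cauchy--Schwarz,
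\begin{equation}\label{e.cs}
\int_a^b|g'|\le\sqrt{2(b-a)\CE(g)}.
\end{equation}
We call $g$ \emph{admissible} if $\dist(g(t),G)>1$ for each atom $(t,G)$ with $t\in[a,b]$. The constant in Theorem~\ref{t.main} is the limit in probability
\begin{equation}\label{e.kappa}
\kappa=\lim_{T\to\infty}\frac1T\inf\{\CE(g):g\text{ admissible on }[0,T],\ g(0)=0\},
\end{equation}
whose existence is proved in Section~\ref{s.dir}.

\section{Preliminary results}\label{s.prelim}

\subsection{Measure of the set of flats that meet two balls or a tube}

For $k=1$, part (ii) of the next lemma is contained in \cite{TW}, Lemma 3.1, and \cite{BT}, Proposition 4.1.

\begin{lem}\label{l.meas}
\begin{itemize}
\item[(i)] The flats meeting $B(x,r)$ have measure $Cr^m$.
\item[(ii)] The flats meeting both $B(x,r)$ and $B(x',r)$ have measure at most $Cr^{2m}|x-x'|^{-m}$.
\item[(iii)] The flats which have $s(W)\le\varphi$ and meet $[a,a+\ell]\times B(0,r)$ have measure at most $C\varphi^mr^{m-1}(\ell\varphi+r)$.
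\end{itemize}
\end{lem}

\begin{proof}
Part (i) is immediate from \eqref{e.mu}. For $k\ge1$ the variable $s(W)^2$ has the Beta$(m/2,k/2)$ distribution, and for $k=0$ it equals $1$. In both cases $\nu(s\le\varphi)\le C\varphi^m$.

For (ii) we may take $x-x'$ parallel to $e_1$. The projections of the two balls onto $W^\perp$ are disjoint unless $s(W)\le2r/|x-x'|$, and each has volume $Cr^m$. For (iii), the projection of the tube lies within distance $r$ of a segment of length $\ell s(W)$. Both bounds now follow from \eqref{e.mu}.
\end{proof}

By (ii), the restrictions of $\omega$ to the flats meeting two distant balls are asymptotically independent. Hence every nonzero translation is mixing for $\omega$.

\subsection{Good and bad points}

Put $K=20d$, $h=K+1$ and $J=4dh+4K+1$. Let $L_0$ be a large constant depending only on $d$ and $k$, and let $L_{n+1}=L_n^8$.

A point $z\in\Z^d$ is \emph{$0$-bad} if some flat of $\omega$ meets $B(z,L_0)$. For $n\ge1$, let $N_n(z)$ be the least number of sets $B(F,L_{n-1}^3)$ needed to cover the $(n-1)$-bad points in $B(z,L_n)$. Here $F$ ranges over all $k$-flats, not only those of $\omega$. We say that $z$ is \emph{$n$-weak} if $N_n(z)\ge h$, and \emph{$n$-bad} if $N_n(z)\ge h+J$.

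These events are increasing in $\omega$, and at level $n$ they depend only on the flats meeting $B(z,2L_n)$. Adding a flat $F$ can thus create new $(n-1)$-bad points only inside $B(F,2L_{n-1})$, and so it increases $N_n(z)$ by at most one. Consequently,
\begin{equation}\label{e.robust}
\text{if $z$ is not $n$-weak, then adding at most $J$ flats cannot make it $n$-bad.}
\end{equation}

\begin{lem}\label{l.bad}
If $u_0$ is small enough, then $\BP[z\text{ is $n$-bad}]\le u^KL_n^{-K}$ for all $u\le u_0$ and $n\ge1$.
\end{lem}

\begin{proof}
We prove the same bound for $w_n=\BP[z\text{ is $n$-weak}]$. If $z$ is $1$-weak, then at least $h$ flats meet $B(z,2L_1)$. Thus $w_1\le(CuL_1^m)^h$, which is at most $u^KL_1^{-K}$ for small $u$ since $h>K$.

Now suppose that $z$ is $(n+1)$-weak, where $n\ge1$. Any ball of radius $L_n^3$ is contained in some set $B(F,L_n^3)$. A greedy choice therefore gives $n$-bad points $z_1,\dots,z_h\in B(z,L_{n+1})$ at mutual distances greater than $L_n^3$.

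Fix a possible choice of these points, and call a flat shared if it meets at least two of the balls $B(z_i,2L_n)$. By Lemma~\ref{l.meas}(ii), the number of shared flats is Poisson with mean at most $CuL_n^{-m}$. Let $\omega_i$ consist of the unshared flats meeting $B(z_i,2L_n)$. If there are at most $J$ shared flats and every $z_i$ is $n$-bad, then by \eqref{e.robust} each $z_i$ is $n$-weak for $\omega_i$. These $h$ events are independent, and by monotonicity each has probability at most $w_n$. Summing over the points, we obtain
\[
w_{n+1}\le(3L_n^8)^{dh}\Big(w_n^h+(CuL_n^{-2})^{J+1}\Big).
\]
Our choices give $Kh-8dh\ge8K+1$ and $2(J+1)-8dh\ge8K+1$. Hence, if $L_0$ is large, $w_n\le u^KL_n^{-K}$ implies $w_{n+1}\le u^KL_n^{-8K}$.
\end{proof}

\subsection{Short paths between safe points}

A point $x\in\R^d$ is \emph{$n$-good} if $\lfloor x\rfloor$ is not $n$-bad, and a path is $n$-good if all of its points are. Note that $0$-good points are vacant. We call $x$ \emph{$n$-safe} if $B(x,L_n^5)$ contains no $n$-bad point, and \emph{safe} if it is $n$-safe for every $n\ge0$. With $\sigma:=L_0^5+L_0$, we have
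\begin{equation}\label{e.safe0}
\text{$x$ is $0$-safe if no flat of $\omega$ meets }B(x,\sigma),
\end{equation}
and Lemma~\ref{l.bad} gives
\begin{equation}\label{e.safe1}
\BP[x\text{ fails to be $n$-safe for some }n\ge1]\le Cu^K.
\end{equation}
The next lemma is deterministic. It is here that we need the flats to have codimension at least two.

\begin{lem}\label{l.step}
Let $n\ge0$ and $L=L_n$.
\begin{itemize}
\item[(i)] If $p$ is $(n+1)$-good, then there is $p'\in B(p,L^6)$ such that $B(p',2L^5)$ contains no $n$-bad point.
\item[(ii)] If an $(n+1)$-good path $\gamma$ joins two $n$-safe points, then they are joined by an $n$-good path of length at most $(1+4/L)|\gamma|+4L^6$.
\end{itemize}
\end{lem}

\begin{proof}
If $p$ is $(n+1)$-good, there are at most $h+J$ flats whose $L^3$-neighbourhoods cover the $n$-bad points in $B(\lfloor p\rfloor,L^8)$. We call them the flats of $p$. Their $3L^5$-neighbourhoods occupy a fraction at most $C/L<1$ of $B(p,L^6)$. This proves (i).

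For (ii), cut $\gamma$ at points $p_0,\dots,p_M$ into $M=\lceil|\gamma|/L^7\rceil$ arcs of length at most $L^7$. Keep the endpoints, $p_0'=p_0$ and $p_M'=p_M$, and replace every other $p_i$ by a point $p_i'$ as in (i). All the $p_i'$ are then $n$-safe.

Choose $q_i$ uniformly in the ball of radius $L^6$ around the midpoint of $p_i'$ and $p_{i+1}'$. Let $p'$ be either of these two points, so that $|q_i-p'|\le L^7$. Suppose that some $y\in[p',q_i]$ is not $n$-good. Then $|y-p'|\ge L^5/2$, and $\dist(y,F)\le2L^3$ for one of the flats $F$ of $p_i$. Since $k+1\le d-1$, we can fix in advance a hyperplane $P$ containing $F$ and $p'$. We get
\[
\dist(q_i,P)=\dist(y,P)\frac{|q_i-p'|}{|y-p'|}\le4L^5.
\]
For a given $P$ this has probability at most $C/L$, and there are at most $2(h+J)$ hyperplanes to consider. So for some choice of $q_i$ both segments are $n$-good. The polygon $p_0',q_0,p_1',\dots,p_M'$ has length at most $|\gamma|+4ML^6$, as required.
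\end{proof}

For $x\in\R^d$, let $n(x)$ be the largest $n\ge1$ for which $B(x,L_n^8)$ contains an $n$-bad point, or $0$ if there is no such $n$. Set $Z(x)=L_{n(x)}^6$. By Lemma~\ref{l.bad}, $n(x)$ is a.s.\ finite, and uniformly in $x$,
\begin{equation}\label{e.Z}
\BE[Z(x);Z(x)>L_0^6]\le C\sum_{n\ge1}L_n^{6+8d}u^KL_n^{-K}\le Cu^K.
\end{equation}

\begin{prop}\label{p.paths}
The ball $B(x,2Z(x))$ contains a safe point. For every $\rho\ge1$, any two safe points $a,b\in B(x,\rho)$ satisfy $D(a,b)\le C(\rho+Z(x))$.
\end{prop}

\begin{proof}
Let $n=n(x)$ and $x_{n+1}=x$. For $i=n,\dots,0$, Lemma~\ref{l.step}(i) gives $x_i\in B(x_{i+1},L_i^6)$ with no $i$-bad point in $B(x_i,2L_i^5)$. In particular $x_i$ is $i$-good, so the construction can be continued. Since $\sum_{l<i}L_l^6\le L_i^5$ for every $i$, the point $x_0$ is safe. Also $|x_0-x|\le2L_n^6$.

For the second statement, let $n\ge n(x)$ be minimal with $L_{n+1}^8\ge\rho+\sqrt d$. The segment $[a,b]$ is then $(n+1)$-good, and $L_n^6\le Z(x)+\rho+\sqrt d$. Apply Lemma~\ref{l.step}(ii) at the levels $n,\dots,0$. As $\prod_i(1+4/L_i)<\infty$, the result is a $0$-good path of length at most $C(|a-b|+L_n^6)$.
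\end{proof}

The set of safe points is a.s.\ open. We fix an enumeration of $\mathbb Q^d$ and let $x^*$ be the first safe point of $x+\mathbb Q^d$ in $B(x,3Z(x))$. This choice commutes with translations by $\Z^d$.

\section{Proof of Theorem~\ref{t.exist}}\label{s.exist}

By \eqref{e.safe0} and \eqref{e.safe1}, any given point is safe with probability at least $1-Cu$. The ergodic theorem for $\Z^d$ shows that the safe set has density at least $1-Cu$, which exceeds $3/4$ if $u_0$ is small. By Proposition~\ref{p.paths}, the safe set lies in a single component $\CV_\infty$. No other component can then have lower density greater than $1/2$.

The array $D((ie_1)^*,(je_1)^*)$ is subadditive and stationary. It is integrable by Proposition~\ref{p.paths} and \eqref{e.Z}. Hence there is a constant $\tau(u)<\infty$ with
\begin{equation}\label{e.tau}
\frac1N D\big(0^*,(Ne_1)^*\big)\to\tau(u)\qquad\text{a.s.\ and in }L^1,
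\end{equation}
and clearly $\tau(u)\ge1$.

The set $\CV_\infty$ is defined without reference to the lattice, so by isotropy it suffices to treat $x=(N+t)e_1$ with $t\in[0,1)$. In view of \eqref{e.tau}, the triangle inequality and stationarity, we only need
\[
\lim_{M\to\infty}\ \sup_{t\in[0,1]}\BP\big[te_1\in\CV_\infty,\ D(te_1,0^*)>M\big]=0.
\]
For each fixed $t$ the probability tends to zero, because $0^*\in\CV_\infty$. Moreover, the probability that $te_1$ is vacant but $B(te_1,\varepsilon)$ is not is at most $C\varepsilon$. Taking a finite $\varepsilon$-net of $[0,1]$ gives the uniformity. \qed

\section{The ground state energy of the directed model}\label{s.dir}

We first construct points at which an admissible path can rest, and then use them to define $\kappa$.

\subsection{Resting points}

Let $\theta>0$ be a small constant. For $j\in\Z$, $z\in\Z^{d-1}$ and an integer $r\ge1$, let $N(j,z,r)$ be the number of atoms with $|t-j\theta|\le2\theta$ and $\dist(z,G)\le r+\sigma$. It is Poisson with mean at most $C\theta r^{m-1}$.

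The ball $B(z,r)\subset E$ has at least $cr^{d-1}$ lattice points, and at most $Cr^k$ of them lie in a given set $B(G,\sigma)$. Since $d-1-k=m-1$, there is $c_0>0$ such that $c_0r^{m-1}$ of these sets cannot cover all the lattice points. We fix $\theta$ so that the mean above is at most $c_0r^{m-1}/3$.

Let $R(j,z)$ be the least integer $r\ge1$ such that $N(j,z,r')\le c_0(r')^{m-1}$ for all integers $r'\ge r$. Its law does not depend on $(j,z)$, and Poisson tail bounds give
\begin{equation}\label{e.R}
\BP[R(j,z)>r]\le Ce^{-cr}.
\end{equation}
Let $H(j,z)$ be the lexicographically first lattice point of $B(z,R(j,z))$ such that
\begin{equation}\label{e.H}
\dist(H(j,z),G)>\sigma\quad\text{for all atoms with }|t-j\theta|\le2\theta.
\end{equation}
Both $R(j,z)$ and $H(j,z)$ depend only on the atoms in this time window. We abbreviate $R_j=R(j,0)$, $H_j=H(j,0)$ and $I_j=[j\theta,(j+1)\theta]$.

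\begin{lem}\label{l.switch}
Let $r\ge R(j,z)$ be an integer, and let $g_1,g_2:I_j\to B(z,r)$ be admissible. Then there is an admissible path on $I_j$ which starts where $g_1$ starts, ends where $g_2$ ends, and has energy at most $\CE(g_1)+\CE(g_2)+Cr^{m+1}$.
\end{lem}

\begin{proof}
At most $c_0r^{m-1}$ atoms with $t\in I_j$ satisfy $\dist(z,G)\le r+\sigma$. So $I_j$ contains an open interval of length at least $\theta/(c_0r^{m-1}+1)$ with no such atom. Follow $g_1$ before this interval and $g_2$ after it, and interpolate linearly in between.
\end{proof}

Applying the lemma to two constant paths, we can go from $H(j,z)$ at time $j\theta$ to $H(j+1,z')$ at time $(j+1)\theta$ with energy at most
\begin{equation}\label{e.hop}
C\big(R(j,z)+R(j+1,z')+|z-z'|\big)^{m+1}.
\end{equation}

\subsection{The constant $\kappa$}

Let $X_{i,j}$ be the infimum of the energies of the admissible paths from $H_i$ at time $i\theta$ to $H_j$ at time $j\theta$. This array is subadditive and stationary under an ergodic shift. It is integrable by \eqref{e.R} and \eqref{e.hop}. We may thus define $\kappa<\infty$ by
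\begin{equation}\label{e.X}
\frac{X_{0,n}}{n\theta}\to\kappa\qquad\text{a.s.\ and in }L^1.
\end{equation}

\begin{lem}\label{l.pos}
$\kappa>0$.
\end{lem}

\begin{proof}
Tile $E$ by cubes of diameter $1/4$, and let $T$ be a large constant. Suppose that $g$ is admissible on $[0,nT]$, with $|g(0)|\le n$ and $\CE(g)\le n/(64T)$. Let $c_j$ be the centre of the cube containing $g(jT)$. By \eqref{e.cs}, $g$ has length at most $n$. Hence there are at most $C^n$ possible sequences $(c_j)_{j<n}$, with $C$ independent of $T$.

On at least $n/2$ of the intervals $[jT,(j+1)T]$ the energy is at most $1/(32T)$. On these, $g$ stays in $B(c_j,1/2)$, and so no atom of the interval has $\dist(c_j,G)\le1/2$. For a given sequence, these events are independent and have probability $e^{-cT}$ each. Such a $g$ therefore exists with probability at most $(2C)^ne^{-cTn/2}$, which tends to zero if $T$ is large. It follows that $\kappa\ge1/(64T^2)$.
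\end{proof}

The next result shows that nothing is gained by leaving the endpoints free.

\begin{prop}\label{p.free}
For $\kappa'<\kappa$ and $\delta>0$, let $\mathcal F(T,\kappa',\delta)$ be the event that some admissible $g$ on $[0,T]$ has $|g(0)|\le\delta T$ and $\CE(g)\le\kappa'T$. For each $\kappa'<\kappa$ there is $\delta>0$ such that $\BP[\mathcal F(T,\kappa',\delta)]\to0$ as $T\to\infty$.
\end{prop}

\begin{proof}
Fix $\kappa''\in(\kappa',\kappa)$. We first show that if $\delta$ is small, then with probability tending to one there is no admissible $g$ with
\begin{equation}\label{e.pinned}
|g(0)|\le\delta T,\qquad|g(T)|\le\delta T,\qquad\CE(g)\le\kappa''T.
\end{equation}
Put $b=\lceil\delta T/\theta\rceil$ and $n=\lfloor T/\theta\rfloor$, and suppose that $g$ satisfies \eqref{e.pinned}. For some $j\in[0,b)$, the energy of $g$ on $I_j$ is at most $\kappa\theta/\delta$. Then $g(I_j)$ has diameter at most a constant $C_\delta$. By \eqref{e.cs}, the point $z=\lfloor g(j\theta)\rfloor$ satisfies $|z|\le M$, where $M=\lceil C\sqrt\delta\,T\rceil\ge b$. In the same way we find $j'\in[n-b,n)$ and $z'=\lfloor g(j'\theta)\rfloor$ with the same properties.

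For each pair $(j,z)$ with $0\le j<b$ and $|z|\le M$, fix a deterministic lattice sequence $z_{-M}=0,\dots,z_j=z$ with steps of length at most $\sqrt d$. Chaining the moves \eqref{e.hop} along it leads from $H_{-M}$ at time $-M\theta$ to $H(j,z)$ at time $j\theta$. The energy is bounded by a sum of at most $2M$ terms. These have bounded moments of all orders, and they split into six classes of independent variables. By the Marcinkiewicz--Zygmund inequality, the sum exceeds $CM$ with probability $O(T^{-p})$ for every $p$.

There are $O(T^d)$ pairs $(j,z)$. So with probability tending to one, all of these sums are at most $CM$. The same holds for the time-reversed chains, which lead from $H(j'+1,z')$ to $H_{n+M}$. By \eqref{e.R} we may also assume that $R(i,z)\le\log^2T$ for all $0\le i\le n$ and $|z|\le M$.

Now use Lemma~\ref{l.switch} to switch from the constant path $H(j,z)$ to $g$ during $I_j$, and from $g$ to the constant path $H(j'+1,z')$ during $I_{j'}$. Together with the two chains, this gives
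\[
X_{-M,n+M}\le\kappa''T+C\sqrt\delta\,T+C(\log^2T+C_\delta)^{m+1}.
\]
If $\kappa''+C\sqrt\delta<\kappa$, then by \eqref{e.X} this inequality has probability tending to zero. This rules out \eqref{e.pinned}.

We also require that $\delta\le1$ and $\kappa'+2\delta^2\le\kappa''$. If $g$ is as in $\mathcal F(T,\kappa',\delta)$, then $|g(T)|\le(1+\sqrt{2\kappa})T$. Hence $|g(T)-vT|\le\delta T$ for some $v$ in a fixed finite $\delta$-net of $B(0,1+\sqrt{2\kappa})$. The path $\tilde g(t)=g(t)-vt$ is admissible for the sheared atoms and has both endpoints in $B(0,\delta T)$. Furthermore,
\[
\CE(g)=\CE(\tilde g)+v\cdot(\tilde g(T)-\tilde g(0))+\tfrac12|v|^2T\ge\CE(\tilde g)-2\delta^2T.
\]
Thus $\tilde g$ satisfies \eqref{e.pinned}. Shear invariance and a union bound over $v$ complete the proof.
\end{proof}

This also proves \eqref{e.kappa}. The lower bound is Proposition~\ref{p.free}. For the upper bound, move from $0$ to $H_1$ during a short initial interval without relevant atoms, which takes finite energy. Then rest until time $\theta$ and apply \eqref{e.X}.

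\section{Proof of Theorem~\ref{t.main}, the lower bound}\label{s.lower}

We establish the following statement, which concerns all paths.

\begin{thm}\label{t.lower}
Let $\lambda\in(0,\infty)$ and $\kappa'\in(0,\kappa)$. For every small enough $u$ there is $c(u)>0$ such that the following holds for all large $r$. With probability at least $1-e^{-c(u)r}$, every path from $\{0\}\times B(0,r)$ to the hyperplane $\{x_1=r\}$ has cost at least $(1+\kappa'u^2)r$.
\end{thm}

Fix $\kappa'<\kappa_1<\kappa_2<\kappa$, and let $\delta$ be given by Proposition~\ref{p.free} for $\kappa_2$. Let $T\ge1$ be a constant to be chosen, and put $\ell=T/u$. Tile $E$ by cubes $\Delta_z$, $z\in\Z^{d-1}$, with diameter $\delta T$ and centres $c_z$. We call $(j,z)$ \emph{cheap} if some path from $\{j\ell\}\times\Delta_z$ to $\{x_1=(j+1)\ell\}$ has cost at most $\ell+\kappa_1Tu$. The probability of this event does not depend on $(j,z)$.

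\begin{lem}\label{l.cheap}
$\limsup_{u\to0}\BP[(j,z)\text{ is cheap}]\le\BP[\mathcal F(T,\kappa_2,\delta)]$.
\end{lem}

\begin{proof}
We may take $j=0$ and $c_z=0$, and we use the coupling \eqref{e.coupling}. By Fatou's lemma, it suffices to show that $\mathcal F(T,\kappa_2,\delta)$ occurs a.s.\ on the event that $(0,z)$ is cheap along a sequence $u\to0$.

Parametrize a witnessing path as $t\mapsto(p_u(t)/u,g_u(t))$, $t\in[0,T_u]$, with constant speed $1/u$. Then
\[
(p_u')^2+u^2|g_u'|^2=1,\qquad p_u(T_u)=T,\qquad T\le T_u\le T+\kappa_1Tu^2.
\]
Since $1-p_u'\ge(1-(p_u')^2)/2=u^2|g_u'|^2/2$, we get $\CE(g_u)\le\kappa_1T$. Also $|p_u(t)-t|\le\kappa_1Tu^2$. Along a subsequence, $g_u$ converges uniformly on $[0,T]$ to some $g$ with $|g(0)|\le\delta T$ and $\CE(g)\le\kappa_1T$.

Let $(t,y,W)\in\xi$ with $0<t<T$, and suppose that $\dist(g(t),G)<1$. Pick $w\in W$ and $\varepsilon>0$ with $|y+\pi w-g(t)|<1-2\varepsilon$. The point $q_u=w+y+(t/u)e_1$ lies on a flat of $\omega$. The path crosses the hyperplane through $q_u$ orthogonal to $e_1$ at a parameter which tends to $t$. For small $u$ it is then within distance $1-\varepsilon$ of $q_u$, and so it spends length at least $\varepsilon$ in $\CC$. This is impossible once $\kappa_1Tu<\lambda\varepsilon$.

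Hence $\dist(g(t),G)\ge1$ for every atom with $0<t<T$. Almost surely, the atoms have distinct times, none equal to $0$ or $T$. Only finitely many atoms with $t\in[0,T]$ have $G$ within distance $2$ of the range of $g$. Pushing $g$ slightly away from $G$ near each of these times gives an admissible path with the same start and with energy at most $\kappa_2T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
Let $n=\lfloor r/\ell\rfloor$ and $\eta=1-\kappa'/\kappa_1$. Consider a path as in the statement with cost less than $(1+\kappa'u^2)r$. Cut it at its first visits $(j\ell,y_j)$ to the hyperplanes $\{x_1=j\ell\}$, $0\le j\le n$, and let $\Delta_{z_j}$ contain $y_j$. Write $\ell+\epsilon_j$ for the cost of the $j$th piece. Then
\[
\epsilon_j\ge0,\qquad\sum_{j<n}\epsilon_j\le\kappa'Tu(n+1).
\]
If $(j,z_j)$ is not cheap, then $\epsilon_j>\kappa_1Tu$. So for large $n$, at least $\eta n/2$ of the pairs $(j,z_j)$ are cheap.

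By Pythagoras, $|y_{j+1}-y_j|\le\sqrt{2\ell\epsilon_j}+\epsilon_j$. Summing and using Cauchy--Schwarz gives $\sum_j|y_{j+1}-y_j|\le CTn$, and hence $\sum_j|z_{j+1}-z_j|\le Cn/\delta$. Therefore $(z_j)_{j<n}$ belongs to a deterministic family of at most $C_\delta r^{d-1}\Lambda^n$ sequences, where $\Lambda$ depends on $\delta$ but not on $T$ or $u$.

Choose $p\in(0,1/2)$ with $2\Lambda(2p)^{\eta/2}\le1/2$. By Proposition~\ref{p.free} and Lemma~\ref{l.cheap}, we can fix $T$ so that a pair is cheap with probability at most $p$ for all small $u$.

Fix one of the sequences. A path witnessing that $(j,z_j)$ is cheap has length at most $\ell+\kappa_1Tu$. For small $u$, the event therefore depends only on the flats meeting
\[
Q_j=[j\ell-2,(j+1)\ell+2]\times B(c_{z_j},CT).
\]
Cover $Q_j$ by balls of radius $C'T$ centred at the points $(a,c_{z_j})$, with $a\in\Z\cap[j\ell,(j+1)\ell)$. Each integer $a$ is used for at most one $j$. By Lemma~\ref{l.meas}(ii), the expected number of flats meeting both $Q_j$ and some other $Q_{j'}$ is at most
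\[
uC_T\sum_{a\in\Z\cap[j\ell,(j+1)\ell)}\ \sum_{a'\in\Z\setminus[j\ell,(j+1)\ell)}|a-a'|^{-2}\le C_T'\,u\log\ell.
\]
For small $u$ this is at most $p$, whatever the sequence.

Let $\omega_j$ consist of the flats which meet $Q_j$ and no other $Q_{j'}$. Removing obstacles can only lower costs, so if $(j,z_j)$ is cheap for $\omega$, it is cheap for $\omega_j$. The latter events are independent, and by the last estimate each has probability at most $2p$. The probability that a path as above exists is thus at most
\[
C_\delta r^{d-1}\Lambda^n2^n(2p)^{\eta n/2}\le C_\delta r^{d-1}2^{-n}.\qedhere
\]
\end{proof}

Since $D_\lambda\le D$, Theorem~\ref{t.exist} gives $\tau_\lambda(u)\le\tau(u)$ for small $u$. We conclude that
\begin{equation}\label{e.lower}
\tau(u)\ge\tau_\lambda(u)\ge1+(\kappa-o(1))u^2.
\end{equation}

\section{Proof of Theorem~\ref{t.main}, the upper bound}\label{s.upper}

By \eqref{e.lower}, Theorem~\ref{t.main} will follow from the next result.

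\begin{thm}\label{t.upper}
$\limsup_{u\to0}(\tau(u)-1)/u^2\le\kappa$.
\end{thm}

The idea is to travel between the resting points of Section~\ref{s.dir}. On most stretches we follow the graph of a nearly optimal directed path. On the remaining ones we use Proposition~\ref{p.paths}. This is wasteful, but it is needed so rarely that it does not affect the leading term.

In this section $\ell=\theta/u$ and $r_u=\lceil\log^2(1/u)\rceil$, and $\omega$ is given by \eqref{e.coupling}. For $j\in\Z$, let $a_j=(j\ell,H_j)$ if this point is safe and $R_j\le r_u$. Otherwise let $a_j=(j\ell e_1)^*$. In either case $a_j$ is safe, and
\begin{equation}\label{e.anchor}
|a_j-j\ell e_1|\le r_u+3Z(j\ell e_1).
\end{equation}

\begin{lem}\label{l.upper}
For every fixed $n\ge1$, as $u\to0$,
\[
\sup_i\BE\,D(a_i,a_{i+n})\le n\ell+u\big(\BE X_{0,n}+o(1)\big).
\]
\end{lem}

We first deduce the theorem and then prove the lemma.

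\begin{proof}[Proof of Theorem~\ref{t.upper}]
With $q=\lfloor N/(n\ell)\rfloor$, we have
\[
D\big(0^*,(Ne_1)^*\big)\le D(0^*,a_0)+\sum_{i=0}^{q-1}D(a_{in},a_{(i+1)n})+D\big(a_{qn},(Ne_1)^*\big).
\]
By Proposition~\ref{p.paths}, \eqref{e.Z} and \eqref{e.anchor}, the first and last terms have expectations bounded in $N$. Hence \eqref{e.tau} and Lemma~\ref{l.upper} give
\[
\tau(u)\le1+u^2\Big(\frac{\BE X_{0,n}}{n\theta}+o(1)\Big).
\]
Let $u\to0$, and then let $n\to\infty$ using \eqref{e.X}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.upper}]
Constants may depend on $n$ in this proof. Let $Q=[i\ell,(i+n)\ell]\times B(0,r_u)$, and define two events:
\begin{itemize}
\item[$\mathcal A_i$:] $R_j\le r_u$ for $i\le j\le i+n$, and every flat of $\omega$ within distance $\sigma$ of $Q$ has $s(W)\ge u^{9/10}$.
\item[$\mathcal B_i$:] the points $(j\ell,z)$ with $j\in\{i,i+n\}$ and $z\in\Z^{d-1}\cap B(0,r_u)$ are $l$-safe for all $l\ge1$.
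\end{itemize}
By \eqref{e.R}, Lemma~\ref{l.meas}(iii) and \eqref{e.safe1}, for small $u$ we have
\[
\BP[(\mathcal A_i\cap\mathcal B_i)^c]\le C\big(e^{-cr_u}+r_u^mu^{9(m+1)/10}+r_u^{d-1}u^K\big)\le u^{5/2},
\]
where we used $m\ge2$. Proposition~\ref{p.paths} and \eqref{e.anchor} always give
\[
D(a_i,a_{i+n})\le C\big(\ell+Z(i\ell e_1)+Z((i+n)\ell e_1)\big).
\]
Together with \eqref{e.Z}, this shows that uniformly in $i$,
\begin{equation}\label{e.rare}
\BE\big[D(a_i,a_{i+n});(\mathcal A_i\cap\mathcal B_i)^c\big]\le C(\ell u^{5/2}+u^K)=o(u).
\end{equation}

Put $\varepsilon_u=u^{1/20}$ and take $u$ small. Suppose that $\mathcal A_i$ occurs and that a point $p\in Q$ is within distance $\sigma$ of the flat with atom $(t,G)$. Then \eqref{e.local} gives $\dist(\pi p,G)\le\sigma$ and $|up_1-t|\le\varepsilon_u$. By \eqref{e.H} and \eqref{e.safe0}, the points $(j\ell,H_j)$ with $j\in\{i,i+n\}$ are therefore $0$-safe. On $\mathcal A_i\cap\mathcal B_i$ they are safe, so they equal $a_i$ and $a_{i+n}$.

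The variable
\[
Y_u={\bf1}_{\mathcal A_i}\,u^{-1}\Big(D\big((i\ell,H_i),((i+n)\ell,H_{i+n})\big)-n\ell\Big)
\]
is nonnegative, and its law does not depend on $i$. In view of \eqref{e.rare}, it remains to take $i=0$ and prove that
\begin{equation}\label{e.goal}
\limsup_{u\to0}\BE Y_u\le\BE X_{0,n}.
\end{equation}

Say that $g:[0,n\theta]\to B(0,r_u)$ is \emph{firmly admissible} if $\dist(g(t'),G)>1$ for all atoms $(t,G)$ and all $t'\in[0,n\theta]$ with $|t'-t|\le\varepsilon_u$. On $\mathcal A_0$, the curve $t\mapsto(t/u,g(t))$ is then vacant, by \eqref{e.local} again. Its length is
\[
\frac1u\int_0^{n\theta}\sqrt{1+u^2|g'|^2}\,dt\le n\ell+u\,\CE(g).
\]
So $Y_u\le\CE(g)$ for every firmly admissible $g$ from $H_0$ to $H_n$. We use this in two ways.

First we bound $Y_u$ uniformly in $u$. On $\mathcal A_0$, take $0\le j<n$ and $r=\max(R_j,R_{j+1})\le r_u$. The interval found in the proof of Lemma~\ref{l.switch} has length at least $\theta/(c_0r^{m-1}+1)>4\varepsilon_u$. Move linearly from $H_j$ to $H_{j+1}$ during its middle half, and rest for the remainder of $I_j$. By \eqref{e.H}, the resulting path is firmly admissible. Thus
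\[
Y_u\le C\sum_{j=0}^nR_j^{m+1},
\]
and the right-hand side is integrable and does not depend on $u$.

Next, fix $\xi$ and an admissible $g$ from $H_0$ to $H_n$. Only finitely many atoms with $t\in[-1,n\theta+1]$ have $G$ within distance $1$ of the range of $g$. Since $g$ is continuous, it is firmly admissible for all small $u$. Hence $\limsup_{u\to0}Y_u\le X_{0,n}$ almost surely. The reverse Fatou lemma now gives \eqref{e.goal}.
\end{proof}

\end{document}
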